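\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{{\rm i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\FID}{{\rm FID}}
\newcommand{\UI}{{\rm UI}}
\newcommand{\FR}{{\rm FR}}
\newcommand{\MP}{\mathbf{fp}}

\begin{document}
\title{Free infinite divisibility for arbitrary powers of free Poisson and semicircular random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a free Poisson random variable of rate $p$. We determine the exponents $r$ for which $X^r$ is freely infinitely divisible (FID). (1) For $p<1$ and $r>0$ the condition is $r\geq1$. (2) For $p\geq1$ the condition is $r\notin(\rho(p),1)$, with a critical exponent $\rho(p)>0$. (3) The law of $X^r$ is free regular exactly when $r\notin(0,1)$. Thus Hasebe's conjecture that no exponent in $(0,1)$ gives an FID law holds for $p<1$ and fails for every $p\geq1$. We also classify the symmetrized powers. In particular, for a standard semicircular element $S$, the variable $|S|^r\sign(S)$ is FID exactly when $r=1$ or $r\geq2$. One of our tools also completes the classification of the FID beta and gamma distributions.
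\end{abstract}

\section{Introduction}
A power $Y^r$ of a gamma random variable (rv) is infinitely divisible (ID) exactly when $r\notin(0,1)$. The positive part of this statement can be found in Thorin \cite{Tho78} for $|r|\geq1$ and in Bosch and Simon \cite{BS15} for $-1<r<0$. The negative part comes from a tail estimate.

Hasebe \cite{Has16} studied the corresponding question in free probability. He showed that if $X$ is a free Poisson rv of rate $p$, then $X^r$ is freely infinitely divisible (FID) for $r\geq1$, and also for $r\leq0$ when $p\geq1$. He conjectured that $X^r$ is never FID for $0<r<1$, and that $|S|^r\sign(S)$ is not FID for a standard semicircular $S$ and $1<r<2$ \cite[Conjectures 4.2, 4.4]{Has16}. He proved the first conjecture for $p=1$ and a sequence of intervals of exponents accumulating at $1/2$. Two further questions were left open. One concerns the symmetrized powers for $p<1$. The other is whether the FID powers are free regular; this was asserted in the journal version and withdrawn in the corrected arXiv version.

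Morishita and Ueda \cite{MU} later extended the positive results for $|r|\geq1$ to other densities, including the free generalized inverse Gaussian ones. For beta distributions, Hasebe \cite{Has14} had conjectured that a parameter in $(1/2,3/2)$ always excludes the FID property. Yu \cite{Yu26} recently confirmed this in further regions by means of Hankel determinants.

We settle all of these problems. Small positive powers of $X$ turn out to be FID whenever $p\geq1$, so the first conjecture is false; for example, $|S|^{1/2}$ is FID. These powers are not free regular, while all the FID powers found in \cite[Theorem 3.5]{Has16} are. The conjectures on $|S|^r\sign(S)$ and on beta distributions are true.

We use the method of continuing the Cauchy transform through the support, which was introduced by Belinschi et al.\ \cite{BBLS11} and developed in \cite{AH13,Has14,Has16}. In \cite{Has16,MU} one finds an explicit contour on which the continued transform has nonnegative imaginary part. Here the contour will usually be produced by the maximum principle, and we show that its existence is monotone in $r$. When it does not exist, the Schwarz--Pick lemma excludes the FID property.

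Section \ref{sec2} collects notation and known facts. Section \ref{sec3} contains the statements and their proofs, and Section \ref{sec4} compares them with the classical case.

\section{Preliminaries}\label{sec2}
We use the following conventions.
\begin{enumerate}[\rm(1)]
\item $Y\sim\mu$ says that $Y$ has law $\mu$, and $Y\sim\FID$ says that its law belongs to the class $\FID$; likewise for other classes.
\item $\C^\pm$ are the open upper and lower half-planes. Powers and logarithms are principal values.
\item $B$ is a rv taking the values $\pm1$ with probability $1/2$ each, classically independent of the other rvs.
\end{enumerate}

\subsection{The classes FID, UI and FR}
Let $G(z)=\int(z-x)^{-1}\mu(dx)$ be the Cauchy transform of a probability measure $\mu$, let $F=1/G$, and let $\varphi(w)=F^{-1}(w)-w$ be the Voiculescu transform. By \cite[Theorem 5.10]{BV93}, $\mu\in\FID$ if and only if $\varphi$ extends to an analytic map $\C^+\to\C^-\cup\R$. In that case
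\[
\varphi(w)=\gamma+\int_\R\frac{1+tw}{w-t}\,\tau(dt),
\]
where $\gamma\in\R$ and $\tau$ is a finite measure, nonzero unless $\mu$ is a point mass. The function $K(g)=1/g+\varphi(1/g)$ is then analytic in $\C^-$, and $K(G(z))=z$ on $\C^+$.

The class $\UI$ consists of the measures for which $G^{-1}$ continues to a univalent function on $\C^-$. It is contained in $\FID$ \cite{AH13}. An FID measure is \emph{free regular} ($\FR$) if all of its free convolution powers are carried by $[0,\infty)$. The classes $\FID$, $\UI$ and $\FR$ are weakly closed \cite{AH13,AHS13}. We need the following facts from \cite[Section 4.1]{AHS13}.

\begin{lem}\label{FR}
Let $\mu\in\FID$.
\begin{enumerate}[\rm(1)]
\item $\mu\in\FR$ if and only if $\tau((-\infty,0))=0$ and $\varphi(0-)\geq0$.
\item If $\mu$ is carried by $[0,\infty)$, then $\tau$ is carried by $[F(0-),\infty)$. If moreover $\mu(\{0\})>0$, then $\mu\in\FR$.
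\end{enumerate}
\end{lem}

\subsection{Free Poisson distributions}
For $p>0$ put $a=(1-\sqrt p)^2$ and $b=(1+\sqrt p)^2$. Let $D(u)$ be the branch of $\sqrt{(u-a)(u-b)}$ on $\C\setminus[a,b]$ with $D(u)/u\to1$ at infinity. It maps $\C^\pm$ into $\C^\pm$, is positive on $(b,\infty)$ and negative on $(-\infty,a)$, and $D(0)=-|1-p|$. The free Poisson distribution is
\[
\MP(p)=(1-p)_+\delta_0+\frac{|D(x)|}{2\pi x}1_{(a,b)}(x)\,dx .
\]
From now on $X\sim\MP(p)$. The usual formula for its Cauchy transform reads
\begin{equation}\label{D}
D(u)=u+1-p-2\,\E\frac{u}{u-X}.
\end{equation}
If $S$ is standard semicircular, then $S^2\sim\MP(1)$. By \cite[Theorem 3.5]{Has16},
\begin{equation}\label{known}
X^r\sim\UI\quad\text{if $r\geq1$, or if $r\leq0$ and $p\geq1$.}
\end{equation}
For $u\in(0,\infty)\setminus[a,b]$ and $r\neq0$ we write $v=X/u$ and define
\[
\Psi_r(u)=uD'(u)-rD(u)-\E\frac{r^2}{(1-v^r)^2},\qquad
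\Phi_r(u)=\Psi_r(u)-\E\frac{r^2}{(1+v^r)^2}.
\]
When $p<1$, only exponents $r>0$ are considered.

\section{Main results}\label{sec3}
\subsection{Statements}

\begin{thm}\label{main}
Let $X\sim\MP(p)$.
\begin{enumerate}[\rm(1)]
\item If $p<1$, then $X^r\sim\FID$ if and only if $r\geq1$.
\item If $p\geq1$, there is $\rho(p)>0$ such that
\[
X^r\sim\FID\iff X^r\sim\UI\iff r\in(-\infty,\rho(p)]\cup[1,\infty).
\]
We have $0.261\leq\rho(1)<0.28$. For $p>1$, $\rho(p)$ is the unique $r>0$ with $\min_{0<u<a}\Psi_r(u)=0$, and $\rho(p)<0.261$.
\item For every $p$, $X^r\sim\FR$ if and only if $r\notin(0,1)$.
\end{enumerate}
\end{thm}

For $p>1$ the symmetrized power $BX^r$ is never FID \cite[Section 3.1]{Has16}. The next theorem covers the other rates.

\begin{thm}\label{sym}
\begin{enumerate}[\rm(1)]
\item If $p=1$, then $BX^r\sim\FID$ if and only if $r=1/2$ or $r\geq1$.
\item If $p<1$, then $BX^r\sim\FID$ if and only if
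\[
r\geq\tilde\rho(p):=\inf\{r>0\mid\Phi_r(u)<0\text{ for some }u>b\}.
\]
Moreover $(2-p)^{-1/2}\leq\tilde\rho(p)<1$.
\end{enumerate}
\end{thm}

Taking $p=1$ in the two theorems, we obtain

\begin{cor}\label{semi}
Let $S$ be standard semicircular. Then $|S|^r\sim\FID$ if and only if $r\leq2\rho(1)$ or $r\geq2$, and $|S|^r\sign(S)\sim\FID$ if and only if $r=1$ or $r\geq2$.
\end{cor}

Part of Theorem \ref{main} rests on a general restriction at an endpoint of the support.

\begin{thm}\label{edge}
Let $\mu$ be a probability measure on $[0,\infty)$. Suppose that $c_1x^\alpha\leq\mu([0,x])\leq c_2x^\alpha$ for small $x>0$, where $c_1,c_2>0$ and $1/2<\alpha<3/2$. Then $\mu\notin\FID$.
\end{thm}

\begin{cor}\label{beta}
The beta distribution with parameters $p,q$ is FID if and only if $p,q\notin(1/2,3/2)$ and $\max\{p,q\}\geq3/2$. The gamma distribution with shape parameter $p$ is FID if and only if $p\notin(1/2,3/2)$.
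\end{cor}

{\bf Remarks on the statements.}
(1) The new part of Theorem \ref{sym}(1) is the range $1/2<r<1$. The exponent $1/2$ gives the semicircle law, and the others are treated in \cite[Corollary 3.9]{Has16}.

(2) The closest predecessor of Theorem \ref{edge} is \cite[Theorem 5.1]{Has14}. It assumes an analytic density and excludes a sequence of subintervals of $(1/2,3/2)$ separated by gaps. The laws of $S^2$ and $S+2$ show that neither endpoint can be added. Our proof is in the spirit of Biane's square root estimates for free convolution with a semicircle law \cite{Bia97}.

(3) The ``if'' parts of Corollary \ref{beta} are due to Hasebe \cite{Has14,Has16}.

\subsection{Proofs}
We begin with the endpoint theorem, which needs only real variables.

\begin{proof}[Proof of Theorem \ref{edge}]
Suppose $\mu\in\FID$. The function $F$ maps $(-\infty,0)$ increasingly onto $(-\infty,w_0)$, where $w_0=F(0-)\leq0$, and its inverse is $H(w)=w+\varphi(w)$. By Lemma \ref{FR}(2),
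\[
H''(w)=2\int\frac{1+t^2}{(w-t)^3}\,\tau(dt)
\]
is negative and decreasing on $(-\infty,w_0)$. So $H''\leq-c<0$ near $w_0$. Since $H'\geq0$ and $H(w_0-)=0$, two integrations give $-H(w)\geq c(w_0-w)^2/2$. This means that
\begin{equation}\label{holder}
F(0-)-F(-x)=O(\sqrt x),\qquad x\downarrow0.
\end{equation}
Now $-G(-x)=\int_0^\infty\mu([0,t])(t+x)^{-2}dt$. This is of exact order $x^{\alpha-1}$ if $\alpha<1$, and of exact order $\log(1/x)$ if $\alpha=1$. Both contradict \eqref{holder}. If $\alpha>1$, then $G(0-)$ is finite and nonzero, and
\[
G(-x)-G(0-)=\int\frac{x}{t(t+x)}\,\mu(dt)\geq\frac{\mu([0,x])}{2x}\geq\frac{c_1}2x^{\alpha-1}.
\]
This contradicts \eqref{holder} as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{beta}]
Theorem \ref{edge}, applied at each finite endpoint, excludes parameters in $(1/2,3/2)$. By \cite[Theorem 1.2]{Has14}, the beta law is not FID when $p,q\leq1$, and it is FID when $p,q\geq3/2$, or when $\min\{p,q\}\leq1/2$ and $p+q\geq2$. Up to reflection, the only remaining case is $p\leq1/2$, $q\geq3/2$, $p+q\leq2$. That law is FID by \cite[Theorem 3.4]{Has16} with exponent $1$. Gamma laws are limits of rescaled beta laws as $q\to\infty$.
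\end{proof}

Let $\mu$ be a probability measure other than a point mass. Suppose that its Cauchy transform continues analytically from $\C^+$ through one or two intervals into subdomains of $\C^-$. Gluing these domains to $\C^+$ along the intervals gives a Riemann surface $M$. We always denote by $U$ the component of $\{z\in M\mid\im G(z)<0\}$ containing $\C^+$. The first part of the following lemma is a form of the sufficient condition used in \cite{BBLS11,Has14,Has16}.

\begin{lem}\label{crit}
\begin{enumerate}[\rm(1)]
\item Suppose that $G|_U$ has no cluster value in $\C^-$ at the boundary of $M$, infinity included. Suppose also that some point of $\C^-$ has at most one preimage in $U$, counted with multiplicity. Then $\mu\in\FID$, and $\mu\in\UI$ if $M\subset\C$.
\item Let $\mu\in\FID$. Suppose that $U$ contains two curves along which $G\to\infty$ and $\arg G$ has limits $\theta,\theta'\in(-\pi,0)$, and that the first curve tends to $\infty$. Then the second tends to $\infty$ too. If $\theta=\theta'$, the curves cannot have different asymptotic directions.
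\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $G:U\to\C^-$ is proper and of degree one, hence biholomorphic. Its inverse, followed by the projection to $\C$, is a continuation $K$ of $G^{-1}$. We have $\im(K(g)-1/g)\leq0$. Indeed, this follows from $\im F(z)\geq\im z$ if $K(g)\in\C^+$, and is obvious otherwise.

(2) By the identity theorem, $\varphi(1/G(z))=z-1/G(z)$ on $U$. The function $g\mapsto\varphi(1/g)$ maps $\C^-$ into itself, so it does not increase the hyperbolic distance $d$. Since $|dw|/|w|\leq|dw|/|\im w|$, we obtain
\[
\bigl|\log(z-1/G(z))-\log(z'-1/G(z'))\bigr|\leq d(G(z),G(z')),\qquad z,z'\in U.
\]
Choose $z,z'$ on the two curves with $|G(z)|=|G(z')|\to\infty$. The right side stays bounded, and it tends to $0$ if $\theta=\theta'$.
\end{proof}

Now let $r\neq0$ and $s=1/r$. We treat $Y=X^r$ and $Y=BX^r$ together, putting $\kappa=1$ in the first case and $\kappa=1/2$ in the second. For $r<0$ we assume $p>1$. On the open interval $J$ with endpoints $a^r,b^r$, the density of $Y$ is $\kappa|s||D(x^s)|/(2\pi x)$. As in \cite[Lemma 3.11]{Has16}, $G$ therefore continues through $J$ to the sector
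\[
\Sigma=\{z\neq0\mid-\min\{2\pi|r|,\pi\}<\arg z<0\},
\]
where it equals
\begin{equation}\label{cont}
G_-(z)=\widetilde G(z)+\frac{\kappa sD(z^s)}z,\qquad\widetilde G(z)=\E\frac1{z-Y}.
\end{equation}
We put $h=\im G_-$. The function $\widetilde G$ has continuous boundary values wherever the density is H\"older continuous, so $G_-$ is continuous on $\overline\Sigma\setminus\{0\}$. If $p=1$ and $r<1/2$, then $G$ and $G_-$ also have a finite real limit at $0$. On $(0,\infty)\setminus\overline J$ the function $G_-$ is real, and
\begin{equation}\label{der}
x^2G_-'(x)=s^2\Psi_r(x^s)\quad(\kappa=1),\qquad x^2G_-'(x)=\tfrac12s^2\Phi_r(x^s)\quad(\kappa=\tfrac12).
\end{equation}
Unless another surface is specified, $M=\C^+\cup J\cup\Sigma$.

\begin{lem}\label{local}
\begin{enumerate}[\rm(1)]
\item Let $J'$ be a component of $(0,\infty)\setminus\overline J$. Then $G_-'>0$ on $J'$ near the common endpoint of $J$ and $J'$. If $G_-'>0$ on an interval $J''\subset J'$ having this endpoint, then $U$ contains all points of $\Sigma$ in a neighborhood of $J''$.
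\item Let $0<r<1$. Then $G_-(z)=\kappa sz^{s-1}(1+o(1))$ as $z\to\infty$ in $\overline\Sigma$. For large $\lambda$, $\arg G_-(\lambda e^{-\I y})$ is strictly decreasing in $y$ and equals $-(s-1)y(1+o(1))$. If $r<1/2$ and $R$ is large, the equation $G_-(z)=-\I R$ has exactly one solution in $\Sigma\cap\{|z|>\epsilon\}$, for any fixed $\epsilon>0$, and this solution is simple.
\item Let $r>0$, $p\neq1$ and $c_0:=(1-p)_+-\kappa s|1-p|\neq0$. Then $zG_-(z)\to c_0$ as $z\to0$ in $\overline\Sigma$, and $\arg G_-(\lambda e^{-\I y})=\arg c_0+y(1+o(1))$ as $\lambda\downarrow0$.
\end{enumerate}
All error terms are uniform in $y$.
\end{lem}

\begin{proof}
(1) Call the endpoint $e$. The function $\widetilde G(z)+\kappa sD(z^s)/(2z)$ is bounded near $e$ and has no jump across $J$, so it is analytic at $e$. Hence $G_-$ is a real power series in $\zeta$, where $\zeta=\sqrt{z-e}$ at the right endpoint and $\zeta=-\sqrt{e-z}$ at the left one. Its linear coefficient is positive. This gives the first claim, and shows that $h<0$ in a lower half-disc around $e$. This half-disc connects $J$ to the points just below $J''$, where $h<0$ because $G_-'>0$.

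(2), (3) By \eqref{cont}, $zG_-'/G_-$ tends to $s-1$ at $\infty$ and to $-1$ at $0$. Integrate along circles, starting on the positive axis. For the last claim in (2), note that $z^{s-1}$ maps $\overline\Sigma$ injectively onto a sector having $-\I$ in its interior. Rescale $z$ by $R^{1/(s-1)}$ and apply Hurwitz's theorem.
\end{proof}

The signs in \eqref{der} are controlled by monotonicity in $r$.

\begin{lem}\label{mono}
\begin{enumerate}[\rm(1)]
\item If $r<1$, then $\Psi_r>0$ on $(b,\infty)$.
\item Let $p>1$ and $0<u<a$. Then $\Psi_r(u)$ is strictly increasing in $r$, and is positive for $r\geq1$. There is a unique $\rho(p)\in(0,1)$ with $\min_{(0,a)}\Psi_{\rho(p)}=0$.
\item Let $p\leq1$ and $u>b$. Then $\Phi_r(u)$ is strictly decreasing in $r>0$, and $\Phi_r(u)>1-(2-p)r^2$ for $0<r<1$. If $p<1$, then $(2-p)^{-1/2}\leq\tilde\rho(p)<1$.
\end{enumerate}
\end{lem}

\begin{proof}
From \eqref{D} we get $\Psi_1(u)=p-1+\E(1-v)^{-2}$. This exceeds $p$ on $(b,\infty)$, tends to $p$ at infinity, and is positive on $(0,a)$ if $p>1$. The quantity
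\[
\frac{r^2}{(1-v^r)^2}=\Bigl(\int_v^1x^{r-1}dx\Bigr)^{-2}
\]
increases with $r$ if $v<1$ and decreases if $v>1$. Also $r/(1+v^r)$ increases with $r>0$ if $v<1$. Together with the sign of $D$, this proves the monotonicity and positivity claims, including (1).

Let $p>1$. As $r\downarrow0$, $\Psi_r(u)$ tends to $uD'(u)-\E(\log v)^{-2}\leq uD'(u)-(\log(b/u))^{-2}$, which is negative for small $u$. For each $r>0$, $\Psi_r$ is positive near $a$ by Lemma \ref{local}(1), and $\Psi_r(0+)=r(p-1)>0$. So the sets $\{u\in(0,a)\mid\Psi_r(u)\leq0\}$ are compact and decrease with $r$. They are nonempty for small $r$ and empty for $r=1$. By continuity there is a largest $r$ for which the set is nonempty, and this is $\rho(p)$.

For (3), compare with $r=1$ and treat the atom $v=0$ separately. This gives
\[
\Phi_r>\Psi_1+(1-p)(1-r^2)-r^2>1-(2-p)r^2.
\]
If $p<1$, then $\Phi_1(u)\to p-1<0$ as $u\to\infty$, so $\tilde\rho(p)<1$ by continuity in $r$.
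\end{proof}

\begin{lem}\label{neg}
Let $0<r<1$. Then $X^r\not\sim\FID$ if $p<1$, or if $p>1$ and $r>\rho(p)$. Also $BX^r\not\sim\FID$ if $p=1$ and $r>1/2$, or if $p<1$ and $r<\tilde\rho(p)$.
\end{lem}

\begin{proof}
In all four cases $G_-'>0$ on $(b^r,\infty)$ by Lemma \ref{mono}. Fix a small $\epsilon>0$. By Lemma \ref{local}(1),(2), $U$ contains the far end of the ray $\arg z=-\epsilon$. Along it $G\to\infty$ and $\arg G\to-(s-1)\epsilon$. By Lemma \ref{crit}(2), it suffices to find a curve in $U$ tending to $0$ along which $G\to\infty$ with a limiting argument in $(-\pi,0)$.

If $p>1$ and $r>\rho(p)$, then $G_-'>0$ on $(0,a^r)$ and $c_0<0$. By Lemma \ref{local}(1),(3), the near end of the same ray is such a curve. In the other cases the positive imaginary axis is one. Indeed, either the law has an atom at $0$, or it is symmetric with a density tending to infinity at $0$.
\end{proof}

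We turn to $Y=X^r$ with $0<r\leq1/3$. We use the coordinates
\[
z=t^re^{-\I y},\qquad y=r\eta,\qquad u=z^s=te^{-\I\eta},
\]
so that $\Sigma=\{0<\eta<2\pi\}$. Put $\delta=2r-1/2$ and $q=(X/t)^r$. For $0<y<\pi$, formula \eqref{cont} gives $h=s|z|^{-1}T\sin y$, where
\begin{equation}\label{T}
T=A+\cot y\,\im D+\re D,\qquad A=\E\frac r{1-2q\cos y+q^2}\leq\frac r{\sin^2y}.
\end{equation}
Thus $h$ and $T$ have the same sign. On the boundary ray $L=\{\eta=2\pi\}$ we have
\begin{equation}\label{L}
T=\begin{cases}A-|D(t)|,&t<a,\\A-\tan(\pi\delta)|D(t)|,&a\leq t\leq b,\\A+|D(t)|,&t>b.\end{cases}
\end{equation}
For $r\leq1/4$ this is positive whenever $t\geq a$. The next lemma carries this positivity slightly beyond $1/4$.

\begin{lem}\label{ray}
We have $\rho(p)<0.261$ for $p>1$. If $p>1$ and $0<r<\rho(p)$, or if $p=1$ and $0<r\leq0.261$, then $h>0$ on $L\cap\{t\geq a\}$.
\end{lem}

\begin{proof}
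{\bf Step 1: Bounds for $\rho(p)$.} Let $p>1$, $r\geq1/4$ and $0<u<a$. For $0<w<1$, expansion gives
\[
1+2w-8w^2+\frac{16w^2}{(1-w^4)^2}-\frac1{(1-w)^2}=\frac{w^2(1-w)Q(w)}{(1-w^4)^2},
\]
where
\[
Q(w)=(1+w)(1-2w^2)^2+4(1-w^3)^2+2w^3+w^4+w^5+2w^6+8w^7>0.
\]
Take $w=v^{-r}$. Since $x/\sinh x$ decreases and $s\leq4$, we have $16w^4/(1-w^4)^2\leq s^2v/(v-1)^2$. Therefore
\[
\frac{r^2}{(1-v^r)^2}\leq\frac v{(v-1)^2}+r^2w^2\bigl(1+(2w-8w^2)_+\bigr).
\]
By \eqref{D}, $\E[v/(v-1)^2]\leq uD'/2$. Also $|D|D'=(a+b)/2-u\geq(b-a)/2$, so $uD'/2+r|D|\geq\sqrt{ru(b-a)}$. The density of $v$ is at most $\sqrt{u(b-a)}/(2\pi\sqrt v)$ on $(a/u,b/u)$, and $\int_1^\infty(2w-8w^2)_+\,dv/v=s/4\leq1$. Combining these bounds,
\[
\frac{\Psi_r(u)}{\sqrt{u(b-a)}}\geq\sqrt r-\frac{r^2}{2\pi}\Bigl(1+\min\Bigl\{\frac1\delta,\log\frac ba\Bigr\}\Bigr).
\]
For $r=0.261$ we have $1+1/\delta<46.5$ and $2\pi r^{-3/2}>47$, so $\rho(p)<0.261$. For $r=1/4$ we have $2\pi r^{-3/2}>50$. Hence $\rho(p)>1/4$ forces $\log(b/a)>49$, and so $p<1+10^{-9}$.

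\smallskip\noindent
{\bf Step 2: Positivity on $L$.} By \eqref{L} and Step 1, we may assume $1\leq p<1+10^{-9}$, $0<\delta\leq0.022$ and $a<t<b$. We have $A\geq r(1+\sin\pi\delta)^{-1}\E(1+q^2)^{-1}$. The ratio $r/((1+\sin\pi\delta)\tan\pi\delta)$ decreases with $\delta$ and exceeds $3.52$ at $\delta=0.022$. So it suffices to prove
\begin{equation}\label{goal}
3.5\,\E(1+q^2)^{-1}\geq|D(t)|.
\end{equation}
If $t\geq b/200$, then
\[
\E q^2\leq\frac{t^{-2r}}{2\pi}\int_0^bx^\delta\sqrt{b-x}\,dx\leq\frac{200^\delta b^{3/2}}{3\pi\sqrt t}<\frac{0.96}{\sqrt t}.
\]
Now \eqref{goal} follows from Jensen's inequality and
\[
(1+0.96/\sqrt t)|D(t)|\leq(\sqrt t+0.96)\sqrt{b-t}\leq(b+0.96^2)/\sqrt2<3.5.
\]
If $t<b/200$, then $|D(tv)|\geq|D(t)|\sqrt v\,(1-v/200)$ for $1\leq v\leq200$. Hence
\[
\frac{\E(1+q^2)^{-1}}{|D(t)|}\geq\frac1{4\pi}\int_1^{200}\frac{1-v/200}{v^{1+\delta}}\,dv\geq\frac{200^{-\delta}\log200-1}{4\pi}>0.29,
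\]
which again gives \eqref{goal}.
\end{proof}

For $p=1$ the interval $(0,a)$ is empty, and the critical exponent has to be found in the complex domain.

\begin{lem}\label{one}
Let $p=1$ and $1/4<r\leq1/3$. If $X^r\sim\FID$, then $X^r\sim\UI$. If $X^r\not\sim\FID$, then $X^{r'}\not\sim\FID$ for all $r'\in[r,1/3]$. Moreover $X^{0.28}\not\sim\FID$.
\end{lem}

\begin{proof}
The formula $D=-\I\sqrt t\,e^{-\I\eta/2}\sqrt{4-u}$ continues $D$, and with it \eqref{cont} and \eqref{T}, to the slit sector $\{0<\eta<3\pi\}\setminus\{\eta=2\pi,\ t\geq4\}$. Inside it we take
\[
W=\Sigma\cup\{2\pi\leq\eta<3\pi,\ \re u<2\},\qquad M=\C^+\cup J\cup W.
\]
On $W\setminus\Sigma$ we have $\re D\geq0$ and $\im D\geq0$. The boundary of $W$ contains the curve
\[
\Gamma=\{\eta=2\pi,\ 2\leq t\leq4\}\cup\{2\pi\leq\eta<5\pi/2,\ \re u=2\},
\]
on which $D=\I|D|$. On the rest of $\partial W\setminus J$ we have $D\geq0$, and hence $h\geq0$. Call $r$ \emph{obstructed} if $\overline U$ contains a point of $\Gamma$ where $h<0$.

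\smallskip\noindent
{\bf Step 1: $X^r\sim\UI$ if $r$ is not obstructed, and $X^r\not\sim\FID$ if it is.}
Suppose that $r$ is not obstructed. At infinity in $W\setminus\Sigma$ we have $G_-=-sz^{s-1}(1+o(1))$ and $zG_-'/G_-\to s-1$. So along a large circular arc from $\Gamma$ to $\{\eta=3\pi\}$, $\arg G_-$ decreases strictly from $(1+5r)\pi/2+o(1)\in(\pi,2\pi)$ to $3\pi r+o(1)$. The part of this arc where $h<0$ is thus a subarc starting on $\Gamma$, and it cannot meet $U$. Lemmas \ref{local}(2) and \ref{crit}(1) now give $X^r\sim\UI$.

Suppose that $r$ is obstructed. On $\Gamma$ we have $T/|D|=A/|D|+\cot y$ and $\pi/2<y<\pi$. This function decreases as we travel along $\Gamma$ from $t=4$ to infinity. Indeed, on the first piece $y$ is constant, $A$ decreases and $|D|$ increases. On the second piece $t$ and $y$ increase, $|D|=t$, and $A/t=rt^{2r-1}\E|z-Y|^{-2}$. So, when $W$ is replaced by the whole slit sector, $U$ contains the far end of $\Gamma$. Along it $G\to\infty$ and $\arg G\to-(3-5r)\pi/2\in(-\pi,0)$. By Lemmas \ref{mono}(1) and \ref{local}, $U$ also contains the far end of a ray in $\Sigma$ with the same limit of $\arg G$. The two directions differ, so $X^r\not\sim\FID$ by Lemma \ref{crit}(2).

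\smallskip\noindent
{\bf Step 2: Every point of $N=\{\pi\leq\eta\leq7\pi/5,\ \im D\leq1/3\}$ with $T<0$ lies in $U$.}
For $\pi\leq\eta\leq2\pi$ we have $\cot y<1$ and $A\leq r/\sin^2(\pi r)<1/2$, because $2\sin^2(\pi r)=1+\sin\pi\delta>4r$. Hence $T<0$ on
\[
Z=\{\pi\leq\eta<2\pi,\ \im D\leq1/3,\ \re D\leq-5/6\}.
\]
This set is connected, being the image of a half-strip under $u=2-\sqrt{D^2+4}$. It contains $\{\eta=\pi,\ t\geq1/4\}$, whose far end lies in $U$ by Lemmas \ref{mono}(1) and \ref{local}. Thus $Z\subset U$. On $N\setminus Z$ we have $4t\leq|D|^2<1$.

Put $\epsilon=-\frac12\arg(4-u)$, which is nonnegative for $\pi\leq\eta\leq2\pi$ and $t<4$. From \eqref{T},
\begin{equation}\label{star}
T\sin^2y\leq r-\tfrac12|D|\bigl(\sin(\eta/2+\epsilon)+\sin(\delta\eta-\epsilon)\bigr).
\end{equation}
Let $\pi\leq\eta\leq7\pi/5$. If $1/8\leq t\leq1/4$, then $|D|/2>0.35$ and $\epsilon<0.032$, and the sum of the sines is at least $0.789+2\delta-0.032$. Since $r=1/4+\delta/2$, we get $T<0$.

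Next let $t\leq1/8$. Write
\[
\frac T{\sqrt t}=\frac r{2\pi}\int_0^{4/t}\frac{\sqrt{4-tv}}{1-2v^r\cos y+v^{2r}}\frac{dv}{\sqrt v}-\frac{\re\bigl(e^{\I(y-\eta/2)}\sqrt{4-u}\bigr)}{\sin y}.
\]
Here $\pi/4<y<\pi/2$, so $1-2v^r\cos y+v^{2r}\leq1+(4/t)^{2/3}$. Also $\int_0^{4/t}\sqrt{v/(4-tv)}\,dv=2\pi t^{-3/2}$. The $t$-derivative of the first term is therefore at most
\[
-\frac r{2(t^{3/2}+4^{2/3}t^{5/6})}<-\frac14 .
\]
The $t$-derivative of the second term, sign included, is
\[
\frac{\cos(3\eta/2-y-\epsilon)}{2|4-u|^{1/2}\sin y}\leq\frac14,
\]
because the angle in the cosine lies in $[\pi,7\pi/4]$. So $T/\sqrt t$ decreases on $(0,1/8]$. Consequently a point of $N\setminus Z$ with $T<0$ is joined to $Z$ inside $\{T<0\}$: go radially to $t=1/4$, and then along the circle to $\eta=\pi$.

\smallskip\noindent
{\bf Step 3: Dependence on $r$.}
Fix $(t,\eta)\in W\cup\Gamma$ such that either $\eta\geq7\pi/5$, or $\eta\geq\pi$ and $\im D\geq1/3$. In these coordinates $D$, $W$, $\Gamma$ and $N$ do not depend on $r$. We claim that $\partial_rT<0$ whenever $T=0$.

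Write $A=r\E|1-e^\omega|^{-2}$, where $\omega=x+\I y$ and $x=r\log(X/t)$. Then $r\partial_rA=r\E[(1-2m)|1-e^\omega|^{-2}]$, with
\[
m=\re\frac\omega{1-e^{-\omega}}=\frac{x(e^x-\cos y)+y\sin y}{2(\cosh x-\cos y)}.
\]
This is positive for $x\geq0$. For $x<0$ we have three estimates.
\begin{itemize}
\item If $\pi/4\leq y\leq\pi/2$, the numerator is at least $y\sin y-1/e>0$.
\item If $\pi/2\leq y\leq2\pi/3$, the numerator is at least $1-|x|/2$ and the denominator is at least $e^{|x|}$. Hence $m\geq-e^{-3}/2$.
\item If $\pi/2\leq y<\pi$, then $m\geq-|x|/|1-e^{-\omega}|\geq-|x|e^{-|x|}>-1/2$.
\end{itemize}
With $k=1$, $1.05$ and $2$ in the respective ranges, it follows that
\begin{equation}\label{dr}
r\partial_rT\leq kA-\frac{y\im D}{\sin^2y}.
\end{equation}

If $\pi\leq\eta<7\pi/5$ and $\im D\geq1/3$, then $k=1$ and $y\im D>r$, so \eqref{dr} is negative by \eqref{T}.

If $7\pi/5\leq\eta<2\pi$, then $0<\arg D\leq(3\pi-\eta)/2$, so $c:=-\re D/\im D\leq\tan(\pi-\eta/2)$. The equation $T=0$ says that $A=(c-\cot y)\im D$, and we need $k(c-\cot y)<y/\sin^2y$. For $y\leq\pi/2$ this holds because $c\leq\tan(3\pi/10)<\pi/2$, while $\cot y+y/\sin^2y$ decreases to $\pi/2$ on $(0,\pi/2]$. For $y>\pi/2$ we have $\eta>3\pi/2$, $c<1$ and $y<2\pi/3$. It then holds because $1.05(\sin^2y-\sin y\cos y)<1.3<y$.

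If $\eta\geq2\pi$, then $T=0$ implies $0<A\leq|\cot y|\im D$. So \eqref{dr} is negative, since $2|\sin y\cos y|\leq1<y$. This proves the claim.

Now let $r$ be obstructed and let $r<r'\leq1/3$. Take a path in $U$ from $\C^+$ which ends at a point of $\Gamma$ where $T<0$. It crosses $\{\eta=\pi\}\subset N$, so it has a last point in $N$. The claim applies from that point on, so this final piece still has $T<0$ for the exponent $r'$. By Step 2 its starting point belongs to the set $U$ for $r'$. Hence $r'$ is obstructed.

\smallskip\noindent
{\bf Step 4: $r=0.28$ is obstructed.}
Here $\delta=0.06$. Follow the circle $t=1$ from $\eta=\pi$ to $\eta=2\pi$, and then the ray $\eta=2\pi$ up to $t=2$. This path starts in $Z$ and ends on $\Gamma$. With $\phi=2\pi-\eta$, we have $|D|\geq\sqrt3$ and $0\leq\epsilon\leq(\sin\phi)/6$ along it. The angles $\phi/2-\epsilon$ and $\delta\eta-\epsilon$ lie in $[0,\pi/2]$, and their sum is at least $2\pi\delta$. So \eqref{star} gives $T\sin^2y\leq0.28-\frac{\sqrt3}2\sin(0.12\pi)<0$.
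\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from \eqref{known} and Lemma \ref{neg}. In part (2) we may assume $0<r<1$, by \eqref{known}.

\smallskip\noindent
{\bf Part (2) for $p=1$.} If $r\leq0.261$, then $h>0$ on $L$ by Lemma \ref{ray}, and Lemmas \ref{local}(2) and \ref{crit}(1) give $X^r\sim\UI$. If $1/3<r<1$, Theorem \ref{edge} applies with $\alpha=1/(2r)$. Let $\rho(1)$ be the infimum of the $r>0$ for which $X^r\not\sim\FID$. Lemma \ref{one} and the weak closedness of $\UI$ give all the assertions.

\smallskip\noindent
{\bf Part (2) for $p>1$.} By Lemma \ref{neg} and weak closedness, it remains to show that $X^r\sim\UI$ for $0<r<\rho(p)$. On $L\cap\{t<a\}$ we have $q>1$, so $A$ increases with $t$, while $|D(t)|$ decreases. Together with Lemma \ref{ray}, this shows that $L_+=L\cap\{h>0\}$ is a half-line.

Since $r<\rho(p)$, there is $x_0\in(0,a^r)$ with $G_-'(x_0)<0$. Let $P$ be the component of $\Sigma\cap\{h>0\}$ containing the points just below $x_0$. By Lemma \ref{local}(3), $0\notin\overline P$. We claim that $\overline P$ meets $L_+$. If $P$ is bounded, this follows from the maximum principle, since $h\leq0$ on the positive axis. If $P$ is unbounded, it follows from Lemma \ref{local}(2), since on a large circular arc in $\Sigma$ the set $\{h>0\}$ is a subarc ending on $L_+$.

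So there is a simple arc in $P$ from $x_0$ to a point of $L_+$. Let $\Sigma_0$ be the unbounded one of the two domains into which it cuts $\Sigma$, and let $M=\C^+\cup J\cup\Sigma_0$. Then $h\geq0$ on $\partial\Sigma_0\setminus J$, and $G_-\to\infty$ at infinity. On $\C^+$ the function $G$ is bounded and has real boundary values off $J$. By Lemma \ref{local}(2), $-\I R$ has at most one preimage for large $R$. Lemma \ref{crit}(1) gives $X^r\sim\UI$.

\smallskip\noindent
{\bf Part (3) for $r\notin(0,1)$.} The case $r=0$ is trivial, the case $p<1$ follows from Lemma \ref{FR}(2), and the case $p=1$ follows by letting $p\downarrow1$. For $p>1$ we follow the plan of the journal version of \cite{Has16}, in which the missing point was the sign of $h$ just below the gap between $0$ and the support.

Let $e$ be the left endpoint of $J$. As $x$ runs over $(0,e)$, $x^s$ runs over $(0,a)$ if $r\geq1$ and over $(b,\infty)$ if $r<0$. In both cases $G_-'>0$ on $(0,e)$ by Lemma \ref{mono}, and $G_-(0+)=-\infty$. With $g_0=G(e)<0$, the maps
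\[
G_-:(0,e)\to(-\infty,g_0),\qquad G:(-\infty,e)\to(g_0,0)
\]
are therefore analytic diffeomorphisms. By Lemma \ref{local}(1) and the identity $K(G(z))=z$ on $U$, their inverses continue $K$. So $\varphi$ is real analytic on $(-\infty,0)\setminus\{1/g_0\}$, and it stays bounded as $1/g_0$ is approached along the real axis. Stieltjes inversion gives $\tau((-\infty,0))=0$. Since $\varphi(0-)=K(-\infty)=0$, Lemma \ref{FR}(1) applies.

\smallskip\noindent
{\bf Part (3) for $0<r<1$.} Suppose $X^r\sim\FR$. By (1) and (2), $p\geq1$ and $r\leq\rho(p)$. By Lemma \ref{FR}(1), $K$ and $H(w)=w+\varphi(w)$ are analytic on $(-\infty,0)$.

If $p>1$, then $G_-'$ has a largest zero $x_1$ in $(0,a^r)$, and $G_-(x_1)<0$ by \eqref{cont}. Lemma \ref{local}(1) gives $K(G_-(x))=x$ on $[x_1,a^r)$. Differentiating at $x_1$ yields $0=1$.

If $p=1$, then $w_0=F(0-)<0$ and $H(w_0)=0$. Since $H$ is strictly concave on $(-\infty,0)$ and $H(0-)\geq0$, we have $H'(w_0)>0$. Then $F=H^{-1}$ is real analytic and nonzero near $0$. This is impossible, because $0$ lies in the support.
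\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
For $p=1$, \cite[Corollary 3.9]{Has16} says that $BX^r$ is FID for $r\geq1$ and is not FID for $r<1/2$. Since $r=1/2$ gives the semicircle law, Lemma \ref{neg} completes (1).

Let $p<1$. By Lemmas \ref{mono} and \ref{neg} and weak closedness, it remains to prove the FID property for $r>1$ and for $\tilde\rho(p)<r<1$. In both cases $c_0=(1-p)(1-s/2)>0$. We attach a domain $\Sigma_0$ to $\C^+$ along $J$, and its mirror image along $-J$, using $G(-\bar z)=-\overline{G(z)}$. We will choose $\Sigma_0$ so that $h\geq0$ on $\partial\Sigma_0\setminus(J\cup\{0\})$, and so that $G_-\to0$ at infinity if $\Sigma_0$ is unbounded. Then $G$ is large only near $0$, and on the attached domains it is asymptotic to $c_0/z$ there. So for large $R$ the only preimage of $-\I R$ is the simple one in $\C^+$ near the pole at $0$, and Lemma \ref{crit}(1) applies.

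Case (a): $r>1$. Take $\Sigma_0=\C^-$. Since $s<1$, $G_-\to0$ at infinity. On the negative axis, approached from below, $\im\widetilde G\geq0$ and $D(z^s)\in\C^-$. Hence $h\geq0$ there.

Case (b): $\tilde\rho(p)<r<1$. Put $d=s-1$ and $c=\sin(\pi d/2)$. By Lemma \ref{mono}(3), $0<d<1/2$, so $1.4d<c<2d$. Formulas \eqref{D} and \eqref{cont} give
\begin{equation}\label{axis}
2\lambda h(-\I\lambda)=\text{const}-sc\lambda^s-\E\bigl[j(\log(\lambda^s/X));\,X>0\bigr],
\end{equation}
where $j(x)=s\sinh x/(\cosh x+c)-\tanh(rx)$.

We show that $j$ is increasing. With $C=\cosh x$, the inequality $j'>0$ is equivalent to
\[
\Lambda(x):=\log\frac{s^2(1+cC)\cosh^2(rx)}{(C+c)^2}>0.
\]
The function $\Lambda$ is even, and $\Lambda(0)=\log(s^2/(1+c))>0$. For $x>0$, the inequality $\sinh(drx)\leq d\sinh(rx)$ can be rewritten as $\tanh(rx)\geq\sinh x/(C+d)$. Hence
\[
\frac{\Lambda'(x)}{\sinh x}\geq\frac c{1+cC}+\frac2{s(C+d)}-\frac2{C+c}.
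\]
The right side increases with $c$, so we may replace $c$ by $1.4d$. After clearing denominators and dividing by $d$, it becomes
\begin{multline*}
1.4(1+d)(C+d)(C+1.4d)-2(1+1.4dC)(C+d-0.4)\\
\geq(1-2d)(1.4C^2-2C+0.8)+d(1.4C^2-0.4)>0.
\end{multline*}
Thus $j'>0$, and \eqref{axis} decreases from $2c_0>0$ to $-\infty$. The part of the negative imaginary axis where $h>0$ is therefore a segment $L_+$ issuing from $0$.

Choose $x_0>b^r$ with $G_-'(x_0)<0$. In the open fourth quadrant, let $P$ be the component of $\{h>0\}$ containing the points just below $x_0$. By Lemma \ref{local}(2),(3), in this quadrant $h<0$ near infinity and $h>0$ near $0$. So $P$ is bounded, and by the maximum principle $\overline P$ contains $0$ or meets $L_+$. In the first case it meets $L_+$ too. A simple arc in $P$ from $x_0$ to $L_+$ then cuts off a bounded part $\Sigma_0$ of the quadrant, which has the required property.
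\end{proof}

\section{Comparison of the classical and free cases}\label{sec4}
A classical ID law on $[0,\infty)$ is automatically the law of a subordinator, whereas an FID law on $[0,\infty)$ need not be free regular. The classical theorem on powers of gamma rvs therefore has two possible free analogues. Theorem \ref{main} shows that the one with FID, proposed in \cite{Has16}, fails, and that the one with FR holds. If $Y$ is a gamma rv and $X$ is a free Poisson rv, then for every exponent considered above
\[
Y^r\text{ is ID}\iff r\notin(0,1)\iff X^r\sim\FR.
\]

For signed powers no such correction is needed. If $Z$ is standard normal, then $|Z|^r\sign(Z)$ is ID exactly when $r=1$ or $r\geq2$ (see \cite[Theorem 4.3]{Has16}). By Corollary \ref{semi}, these are exactly the exponents for which $|S|^r\sign(S)$ is FID.

We do not know closed forms for the critical exponents $\rho(p)$ and $\tilde\rho(p)$.

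\end{document}
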